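\documentclass[leqno, 10pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, mathrsfs, a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\stS}{\mathbb{S}}
\newcommand{\brak}[1]{\langle #1\rangle}
\newcommand{\acoup}[2]{\left(#1\,|\,#2\right)}
\newcommand{\dbar}{{\,\mathchar'26\mkern-12mu d}}
\newcommand{\psido}{$\Psi$DO}
\newcommand{\psidos}{$\Psi$DOs}
\numberwithin{equation}{section}

\begin{document}

\title[Composition and Adjoints on Noncommutative Tori]{A Short Proof of the Composition and Adjoint Formulas on Noncommutative Tori}
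\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Noncommutative tori, pseudodifferential operators, symbolic calculus}
\subjclass[2020]{58B34, 58J40}

\begin{abstract}
We give a short proof of the composition and adjoint theorem for Connes' pseudodifferential calculus on noncommutative tori, in the form established by Ha, Lee and Ponge. Each remainder in the two asymptotic expansions is written exactly as a series that pairs polynomial growth with rapid decay. The order of the symbols, their expansions and the continuity of the remainders then come from one estimate. The proof uses neither a product of amplitudes nor a calculus of finite differences, and it gives explicit semi-norm bounds that are uniform in the deformation parameter.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to simplify the proof of the main theorem of the pseudodifferential calculus on noncommutative tori. This calculus goes back to Connes~\cite{Co} and Baaj~\cite{Ba}, and it has been widely used since the work of Connes--Tretkoff~\cite{CT}. A complete account was given by Ha--Lee--Ponge~\cite{HLP1, HLP2}, and current work such as~\cite{LP} is built on it.

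Let $\cA_\theta$ be the smooth noncommutative $n$-torus, with its action $\alpha$ of $\R^n$ and its derivations $\delta_1,\ldots,\delta_n$. A symbol $\rho:\R^n\rightarrow \cA_\theta$ defines a pseudodifferential operator (\psido),
\begin{equation}\label{eq:P}
 P_\rho u=\iint e^{it\cdot \eta}\rho(\eta)\alpha_{-t}(u)\,dt\dbar\eta, \qquad u\in \cA_\theta,
\end{equation}
where $\dbar\eta=(2\pi)^{-n}d\eta$ and the integral is an oscillating integral. The central result of~\cite{HLP2}, proved in Sections~6--8 of that paper, is that $P_\rho P_\sigma=P_{\rho\sharp\sigma}$ and $P_\rho^*=P_{\rho^\star}$, where
\begin{align}
 \rho\sharp\sigma(\xi)&=\iint e^{it\cdot\eta}\rho(\xi+\eta)\alpha_{-t}[\sigma(\xi)]\,dt\dbar\eta, \label{eq:sharp}\\
 \rho^\star(\xi)&=\iint e^{it\cdot\eta}\alpha_{-t}\left[\rho(\xi+\eta)^*\right]dt\dbar\eta, \label{eq:star}
\end{align}
and that these are symbols with asymptotic expansions
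\begin{equation}\label{eq:expansions}
 \rho\sharp\sigma\sim\sum_\alpha\frac1{\alpha!}\partial_\xi^\alpha\rho\,\delta^\alpha\sigma, \qquad
 \rho^\star\sim\sum_\alpha\frac1{\alpha!}\delta^\alpha\partial_\xi^\alpha(\rho^*).
\end{equation}
It is also shown there that $\rho^\star$ and the remainders of the first expansion depend continuously on the symbols. We prove all of this (Theorem~\ref{thm:main}).

Two methods are available in the literature. The first works with oscillating integrals throughout. In~\cite{HLP2} a product is constructed for general amplitudes and then estimated on an auxiliary class of symbols depending on a second variable. The expansions are obtained from Taylor's formula in that variable, and the continuity of the remainders from the closed graph theorem. Tao~\cite{Ta} and Lesch--Moscovici~\cite{LM} also work with oscillating integrals.

The second method uses Fourier series. On ordinary tori it is due to Agranovich~\cite{Ag}, and it was developed in~\cite{Mc, TV, RT}. L\'evy--Neira Jim\'enez--Paycha~\cite{LNP} carried it over to noncommutative tori, and theirs is the closest work to the present paper. Their symbols are defined on $\Z^n$. They write the symbol of a product as a series, and they sum it in a Fr\'echet space by means of a Leibniz formula for finite differences. The comparison with symbols on $\R^n$ is a second step, which goes through maps extending symbols from $\Z^n$ to $\R^n$.

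We take the series from~\cite{LNP}, and we change the argument in two ways. First, we never restrict to the lattice, since the integrals (\ref{eq:sharp})--(\ref{eq:star}) are equal to series at every $\xi\in\R^n$. This removes the finite differences and the extension maps. Second, we subtract the Taylor polynomial before estimating anything, and we treat what is left as a linear map between symbol spaces. Let $E_k$ be the projection onto the $k$-th Fourier mode, and let $T_{N,k}$ be the translation by $k$ minus its Taylor polynomial of degree $<N$. The $N$-th remainders in~(\ref{eq:expansions}) are then exactly
\begin{equation*}
 \sum_{k\in\Z^n}(T_{N,k}\rho)(E_k\sigma) \qquad \text{and} \qquad \sum_{k\in\Z^n}T_{N,k}E_k(\rho^*).
\end{equation*}
The maps $T_{N,k}$ lower the order by $N$ and grow polynomially in $k$, while the maps $E_k$ preserve the order and decay rapidly. Thus both series converge in the required spaces. This proves at once that we have symbols (take $N=0$), that the expansions hold, and that all the remainders are continuous. The ingredients are classical. The contribution of this paper is that so few of them suffice for the whole theorem.

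The proof of the main theorem occupies Sections~\ref{sec:NCtori}--\ref{sec:main}. Section~\ref{sec:NCtori} fixes notation and estimates $E_k$. Section~\ref{sec:PsiDOs} converts (\ref{eq:P})--(\ref{eq:star}) into series. Section~\ref{sec:main} estimates $T_{N,k}$ and concludes. The rest of the paper is supplementary. Section~\ref{sec:Sobolev} derives the Sobolev and Schatten-class properties from the estimate for $E_k$. Appendix~\ref{app:amplitudes} recovers the product of amplitudes, although our proof has no need of it. We do not revisit the elliptic theory of~\cite[\S\S11--12]{HLP2}, which is an application of these results.

\section{Noncommutative Tori and Symbols}\label{sec:NCtori}
In this section, we set up the notation and expand symbols in Fourier series.

\subsection{Noncommutative tori}
Let $\theta$ be a real anti-symmetric $n\times n$ matrix. The $C^*$-algebra $A_\theta$ is generated by unitaries $U_1,\ldots,U_n$ with $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. For $k\in\Z^n$ we set $U^k=U_1^{k_1}\cdots U_n^{k_n}$, so that $U^kU^l$ is a unimodular multiple of $U^{k+l}$. There is a faithful tracial state $\tau$ with $\tau(U^k)=0$ for $k\neq0$. The unitaries $U^k$ form an orthonormal basis of the completion $\cH_\theta$ of $A_\theta$ for the inner product $\acoup{u}{v}=\tau(uv^*)$.

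The group $\R^n$ acts by $\tau$-preserving $*$-automorphisms such that $\alpha_t(U^k)=e^{it\cdot k}U^k$. The smooth elements of this action form the Fr\'echet $*$-algebra $\cA_\theta$. Its topology is given by the semi-norms $\|\delta^\alpha u\|$, where $\delta^\alpha=\delta_1^{\alpha_1}\cdots\delta_n^{\alpha_n}$ and $\delta_ju=\frac1i\partial_{t_j}\alpha_t(u)|_{t=0}$. These basic facts can be found in~\cite[\S2]{HLP1}.

For $k\in\Z^n$ set $E_ku=\acoup{u}{U^k}U^k$. An element $u\in A_\theta$ is determined by the $E_ku$, and $\|E_ku\|\leq\|u\|$. The invariance of $\tau$ gives $E_k\alpha_t=\alpha_tE_k=e^{it\cdot k}E_k$. By differentiation we get
\begin{equation}\label{eq:Ek}
 E_k\delta^\alpha=\delta^\alpha E_k=k^\alpha E_k \qquad \text{on $\cA_\theta$}.
\end{equation}

\subsection{Symbols}
We write $\brak{\xi}=1+|\xi|$. The triangle inequality implies Peetre's inequality,
\begin{equation}\label{eq:Peetre}
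 \brak{\xi+\eta}^\mu\leq\brak{\xi}^\mu\brak{\eta}^{|\mu|}, \qquad \mu\in\R.
\end{equation}

\begin{definition}[\cite{Ba, Co}]
For $m\in\R$, the space $\stS^m$ consists of the smooth maps $\rho:\R^n\rightarrow\cA_\theta$ such that
\begin{equation*}
 p_j^{(m)}(\rho):=\max_{|\alpha|+|\beta|\leq j}\ \sup_{\xi\in\R^n}\brak{\xi}^{|\beta|-m}\big\|\delta^\alpha\partial_\xi^\beta\rho(\xi)\big\|<\infty \qquad \text{for all $j\geq0$}.
\end{equation*}
\end{definition}

The space $\stS^m$ is complete for these semi-norms, because a Cauchy sequence converges locally uniformly together with all its derivatives. The pointwise involution preserves the semi-norms, and Leibniz's rule gives
\begin{equation}\label{eq:product}
 p_j^{(m+m')}(\rho\sigma)\leq2^jp_j^{(m)}(\rho)\,p_j^{(m')}(\sigma).
\end{equation}
We regard elements of $\cA_\theta$ as constant symbols in $\stS^0$, and we apply $E_k$ to symbols pointwise.

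\begin{lemma}[compare~{\cite[\S3.1]{LNP}}]\label{lem:Fourier}
Let $\rho\in\stS^m$. For all integers $j,L\geq0$ and all $k\in\Z^n$, we have
\begin{equation*}
 p_j^{(m)}(E_k\rho)\leq(1+n)^L\brak{k}^{-L}p_{j+L}^{(m)}(\rho).
\end{equation*}
Moreover, $\rho=\sum_kE_k\rho$ in $\stS^m$.
\end{lemma}
\begin{proof}
The projection $E_k$ is a contraction which commutes with $\delta^\alpha\partial_\xi^\beta$. Hence, for $|\gamma|\leq L$, we get from~(\ref{eq:Ek}) that
\begin{equation*}
 |k^\gamma|\,p_j^{(m)}(E_k\rho)=p_j^{(m)}(E_k\delta^\gamma\rho)\leq p_{j+L}^{(m)}(\rho).
\end{equation*}
The estimate follows, since $\brak{k}^L\leq(1+n)^L\max_{|\gamma|\leq L}|k^\gamma|$. Taking $L=n+1$ shows that $\sum_kE_k\rho$ converges absolutely in $\stS^m$. The sum has the same Fourier coefficients as $\rho$, and so it equals $\rho$.
\end{proof}

In particular, $u=\sum_kE_ku$ in $\cA_\theta$ for all $u\in\cA_\theta$, and the $U^k$ span a dense subspace of $\cA_\theta$.

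\section{Oscillating Integrals and $\Psi$DOs}\label{sec:PsiDOs}
In this section, we evaluate the integrals (\ref{eq:P})--(\ref{eq:star}). They will not be manipulated afterwards.

Fix $\chi\in C_c^\infty(\R^n)$ with $\chi(0)=1$. As usual, the oscillating integral of $c(t,\eta)$ means
\begin{equation}\label{eq:J}
 J(c)=\lim_{\epsilon\rightarrow0^+}\iint e^{it\cdot\eta}\chi(\epsilon t)\chi(\epsilon\eta)c(t,\eta)\,dt\dbar\eta.
\end{equation}
This is the same integral as in~\cite{HLP1, HLP2} (see Appendix~\ref{app:amplitudes}). The principle that it reduces to a series for periodic actions is well known (see, e.g., \cite[Chapter~2]{Ri}). We need it in the following form.

\begin{lemma}\label{lem:evaluation}
Let $c(t,\eta)=\sum_ke^{-it\cdot k}c_k(\eta)$, where the maps $c_k:\R^n\rightarrow A_\theta$ are continuous. Assume there is $M\geq0$ such that $\|c_k(\eta)\|\leq C_L\brak{k}^{-L}\brak{\eta}^M$ for every $L$. Then the limit~(\ref{eq:J}) exists in $A_\theta$, and $J(c)=\sum_kc_k(k)$.
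\end{lemma}
\begin{proof}
The Schwartz function $\check\chi(\zeta)=(2\pi)^{-n}\int e^{it\cdot\zeta}\chi(t)dt$ has integral $\chi(0)=1$. Integrating in $t$ and substituting $\eta=k+\epsilon\zeta$ turns the integral in~(\ref{eq:J}) into
\begin{equation*}
 \sum_k\int\check\chi(\zeta)\,\chi(\epsilon k+\epsilon^2\zeta)\,c_k(k+\epsilon\zeta)\,d\zeta.
\end{equation*}
For $\epsilon\leq1$ the integrand is bounded by $C\brak{k}^{-n-1}\brak{\zeta}^M|\check\chi(\zeta)|$, so dominated convergence applies.
\end{proof}

\begin{proposition}\label{prop:series}
Let $\rho\in\stS^m$, $\sigma\in\stS^{m'}$ and $u\in\cA_\theta$. For every $\xi\in\R^n$, we have
\begin{equation}\label{eq:series}
 P_\rho u=\sum_k\rho(k)E_ku, \qquad \rho\sharp\sigma(\xi)=\sum_k\rho(\xi+k)E_k\sigma(\xi), \qquad \rho^\star(\xi)=\sum_kE_k\left[\rho(\xi+k)^*\right].
\end{equation}
Moreover, $P_\rho$ maps $\cA_\theta$ continuously to itself.
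\end{proposition}
\begin{proof}
We have $\alpha_{-t}=\sum_ke^{-it\cdot k}E_k$ on $\cA_\theta$. Thus the three integrands have the form considered in Lemma~\ref{lem:evaluation}, where $c_k(\eta)$ is $\rho(\eta)E_ku$, $\rho(\xi+\eta)E_k\sigma(\xi)$ and $E_k[\rho(\xi+\eta)^*]$, respectively. The hypothesis holds with $M=|m|$ by Lemma~\ref{lem:Fourier} and~(\ref{eq:Peetre}). This gives~(\ref{eq:series}). For the last assertion, note that
\begin{equation*}
 p_j^{(0)}\big(\rho(k)E_ku\big)\leq2^j\brak{k}^mp_j^{(m)}(\rho)\,p_j^{(0)}(E_ku),
\end{equation*}
and use Lemma~\ref{lem:Fourier} with $L\geq|m|+n+1$.
\end{proof}

\begin{remark}
The first formula in~(\ref{eq:series}) is in~\cite{CT, HLP1}. For $\xi\in\Z^n$ the second one is the star-product of~\cite[\S3.2]{LNP}. The third one appears in~\cite[\S3]{Ta}, where it is converted back to an oscillating integral before being estimated.
\end{remark}

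\section{Composition and Adjoints of $\Psi$DOs}\label{sec:main}
In this section, we state and prove the main theorem. For $N\geq0$ set
\begin{equation*}
 R_N(\rho,\sigma)=\rho\sharp\sigma-\sum_{|\alpha|<N}\frac1{\alpha!}\partial_\xi^\alpha\rho\,\delta^\alpha\sigma, \qquad
 R_N^\star(\rho)=\rho^\star-\sum_{|\alpha|<N}\frac1{\alpha!}\delta^\alpha\partial_\xi^\alpha(\rho^*).
\end{equation*}
In particular, $R_0(\rho,\sigma)=\rho\sharp\sigma$ and $R_0^\star(\rho)=\rho^\star$.

\begin{theorem}[\cite{Ba, Co, HLP2}]\label{thm:main}
Let $m,m'\in\R$.
\begin{enumerate}
\item For every $N\geq0$, we have a continuous bilinear map and a continuous anti-linear map,
\begin{equation*}
 R_N:\stS^m\times\stS^{m'}\longrightarrow\stS^{m+m'-N}, \qquad R_N^\star:\stS^m\longrightarrow\stS^{m-N}.
\end{equation*}
In particular, $\rho\sharp\sigma\in\stS^{m+m'}$ and $\rho^\star\in\stS^m$, and the expansions~(\ref{eq:expansions}) hold. More precisely, if $L$ is an integer $\geq|m|+j+2N+n+1$, then
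\begin{equation}\label{eq:bounds}
 p_j^{(m+m'-N)}\big(R_N(\rho,\sigma)\big)\leq Cp_{j+N}^{(m)}(\rho)\,p_{j+L}^{(m')}(\sigma), \qquad
 p_j^{(m-N)}\big(R_N^\star(\rho)\big)\leq Cp_{j+N+L}^{(m)}(\rho),
\end{equation}
where $C$ depends only on $n$ and $L$.

\item For all $\rho\in\stS^m$ and $\sigma\in\stS^{m'}$, we have $P_\rho P_\sigma=P_{\rho\sharp\sigma}$.

\item For all $\rho\in\stS^m$ and $u,v\in\cA_\theta$, we have $\acoup{P_{\rho^\star}u}{v}=\acoup{u}{P_\rho v}$.
\end{enumerate}
\end{theorem}

We first record the consequence for classical symbols. Let $\psi\in C^\infty(\R^n)$ vanish near $0$ and equal $1$ for $|\xi|\geq1$. A symbol $\rho$ is classical of order $q\in\C$ when there are smooth maps $\rho_{q-j}:\R^n\setminus0\rightarrow\cA_\theta$, homogeneous of degree $q-j$, such that $\rho-\psi\sum_{j<N}\rho_{q-j}\in\stS^{\Re q-N}$ for all $N\geq 0$.

\begin{corollary}[\cite{Ba, Co, HLP2}]
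If $\rho$ and $\sigma$ are classical of orders $q$ and $q'$, then $\rho\sharp\sigma$ and $\rho^\star$ are classical of orders $q+q'$ and $\overline q$, with homogeneous components
\begin{equation*}
 (\rho\sharp\sigma)_{q+q'-j}=\sum_{k+l+|\alpha|=j}\frac1{\alpha!}\partial_\xi^\alpha\rho_{q-k}\,\delta^\alpha\sigma_{q'-l}, \qquad
 \rho^\star_{\overline q-j}=\sum_{k+|\alpha|=j}\frac1{\alpha!}\delta^\alpha\partial_\xi^\alpha(\rho_{q-k}^*).
\end{equation*}
\end{corollary}
\begin{proof}
Work modulo $\stS^{\Re(q+q')-N}$. By the theorem we may replace $\rho\sharp\sigma$ by $\sum_{|\alpha|<N}\frac1{\alpha!}\partial_\xi^\alpha\rho\,\delta^\alpha\sigma$. By~(\ref{eq:product}) we may then replace $\rho$ and $\sigma$ by $\psi\sum_{k<N}\rho_{q-k}$ and $\psi\sum_{l<N}\sigma_{q'-l}$. For $|\xi|\geq1$ the result is a finite sum of homogeneous terms, which we group by degree. The same argument modulo $\stS^{\Re q-N}$ applies to $\rho^\star$.
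\end{proof}

The proof of the theorem requires one more estimate. For $N\geq0$ and $k\in\Z^n$ set
\begin{equation*}
 T_{N,k}\rho(\xi)=\rho(\xi+k)-\sum_{|\alpha|<N}\frac{k^\alpha}{\alpha!}\partial_\xi^\alpha\rho(\xi).
\end{equation*}

\begin{lemma}\label{lem:Taylor}
For all $\rho\in\stS^m$ and $j\geq0$, we have
\begin{equation*}
 p_j^{(m-N)}(T_{N,k}\rho)\leq n^N\brak{k}^{|m|+j+2N}p_{j+N}^{(m)}(\rho).
\end{equation*}
\end{lemma}
\begin{proof}
Let $f=\delta^\alpha\partial_\xi^\beta\rho$ with $|\alpha|+|\beta|\leq j$, so that $\delta^\alpha\partial_\xi^\beta T_{N,k}\rho=T_{N,k}f$. Taylor's inequality for the map $t\rightarrow f(\xi+tk)$ gives
\begin{equation*}
 \|T_{N,k}f(\xi)\|\leq\sup_{0\leq t\leq1}\big\|(k\cdot\partial_\xi)^Nf(\xi+tk)\big\|\leq n^N\brak{k}^Np_{j+N}^{(m)}(\rho)\sup_{0\leq t\leq1}\brak{\xi+tk}^{m-N-|\beta|}.
\end{equation*}
By~(\ref{eq:Peetre}) the last supremum is at most $\brak{\xi}^{m-N-|\beta|}\brak{k}^{|m|+N+j}$.
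\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) By~(\ref{eq:Ek}) and Lemma~\ref{lem:Fourier} we have $\sum_kk^\alpha E_k=\delta^\alpha$. Combining this with~(\ref{eq:series}) shows that, at every point of $\R^n$,
\begin{equation}\label{eq:remainders}
 R_N(\rho,\sigma)=\sum_k(T_{N,k}\rho)(E_k\sigma), \qquad R_N^\star(\rho)=\sum_kT_{N,k}E_k(\rho^*).
\end{equation}
By Lemma~\ref{lem:Fourier}, Lemma~\ref{lem:Taylor} and~(\ref{eq:product}), the general terms satisfy
\begin{gather*}
 p_j^{(m+m'-N)}\big((T_{N,k}\rho)(E_k\sigma)\big)\leq C\brak{k}^{-n-1}p_{j+N}^{(m)}(\rho)\,p_{j+L}^{(m')}(\sigma),\\
 p_j^{(m-N)}\big(T_{N,k}E_k(\rho^*)\big)\leq C\brak{k}^{-n-1}p_{j+N+L}^{(m)}(\rho),
\end{gather*}
with $C=2^jn^N(1+n)^L\leq (2n(1+n))^L$. Therefore, the series~(\ref{eq:remainders}) converge absolutely in the complete spaces $\stS^{m+m'-N}$ and $\stS^{m-N}$, and their sums satisfy~(\ref{eq:bounds}).

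(2) Both sides are continuous on $\cA_\theta$, so it suffices to compare them on $U^l$, $l\in\Z^n$. As $E_k[\sigma(l)]U^l$ is a scalar multiple of $U^{k+l}$, the operator $P_\rho$ multiplies it on the left by $\rho(k+l)$. Thus,
\begin{equation*}
 P_\rho P_\sigma U^l=P_\rho\big(\sigma(l)U^l\big)=\sum_k\rho(l+k)E_k[\sigma(l)]U^l=(\rho\sharp\sigma)(l)U^l=P_{\rho\sharp\sigma}U^l.
\end{equation*}

(3) Likewise, we may take $u=U^l$ and $v=U^{l+k}$. For $w\in\cA_\theta$ the number $\acoup{wU^l}{U^{l+k}}$ depends only on $E_kw$, and~(\ref{eq:series}) gives $E_k[\rho^\star(l)]=E_k[\rho(l+k)^*]$. Hence
\begin{equation*}
 \acoup{\rho^\star(l)U^l}{U^{l+k}}=\acoup{\rho(l+k)^*U^l}{U^{l+k}}=\acoup{U^l}{\rho(l+k)U^{l+k}},
\end{equation*}
which is the required equality.
\end{proof}

\begin{remark}
The argument uses the periodicity of $\alpha$. The method of~\cite{HLP2} is designed to extend to non-periodic actions of $\R^n$ on other $C^*$-algebras. We make no claim about that setting.
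\end{remark}

\section{Sobolev Mapping and Schatten-Class Properties}\label{sec:Sobolev}
In this section, we show that Lemma~\ref{lem:Fourier} also yields the mapping properties in~\cite[\S10, \S13]{HLP2}, without any use of the composition formula. Splitting an operator along the Fourier modes of its symbol is a classical device in the commutative case.

For $s\in\R$, the Sobolev space $\cH_\theta^{(s)}$ is the completion of $\cA_\theta$ for the norm $\|u\|_s^2=\sum_l\brak{l}^{2s}|(u\,|\,U^l)|^2$. This norm is equivalent to the one used in~\cite{HLP2}.

\begin{proposition}[\cite{HLP2}; see also~\cite{Ba, Co, LNP}]\label{prop:Sobolev}
Let $\rho\in\stS^m$ and $s\in\R$. Then $P_\rho$ extends to a bounded operator from $\cH_\theta^{(s+m)}$ to $\cH_\theta^{(s)}$. Its norm is at most $Cp_L^{(m)}(\rho)$, where $L$ is any integer $\geq|s|+n+1$ and $C$ depends only on $n$ and $L$.
\end{proposition}
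\begin{proof}
Write $E_k\rho=\rho_kU^k$, where $\rho_k$ is scalar-valued. The operator $P_{E_k\rho}$ is the weighted shift $U^l\rightarrow\rho_k(l)U^kU^l$. By~(\ref{eq:Peetre}) its norm from $\cH_\theta^{(s+m)}$ to $\cH_\theta^{(s)}$ is
\begin{equation*}
 \sup_l|\rho_k(l)|\brak{k+l}^s\brak{l}^{-s-m}\leq\brak{k}^{|s|}p_0^{(m)}(E_k\rho).
\end{equation*}
By Lemma~\ref{lem:Fourier} the series $\sum_kP_{E_k\rho}$ then converges in operator norm, with the stated bound. Its sum agrees with $P_\rho$ on each $U^l$, and hence on $\cA_\theta$.
\end{proof}

\begin{corollary}[\cite{HLP2}]
Let $\rho\in\stS^m$ with $m<0$. Then $P_\rho$ is compact on $\cH_\theta$, and its singular values satisfy $\mu_j(P_\rho)\leq Cp_{n+1}^{(m)}(\rho)(1+j)^{m/n}$. If $m<-n$, then $P_\rho$ is trace-class, and $\operatorname{Trace}(P_\rho)=\sum_l\tau[\rho(l)]$.
\end{corollary}
\begin{proof}
We argue as in~\cite[\S13]{HLP2}. Set $WU^l=\brak{l}U^l$. Then $P_\rho=(P_\rho W^{-m})W^m$, and the first factor is bounded on $\cH_\theta$ by Proposition~\ref{prop:Sobolev}. Counting lattice points in balls gives $\mu_j(W^m)\leq C(1+j)^{m/n}$. This proves the estimate, which is summable in $j$ when $m<-n$. Finally, $\acoup{P_\rho U^l}{U^l}=\tau[\rho(l)]$.
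\end{proof}

\appendix
\section{Amplitudes}\label{app:amplitudes}
In this appendix, we recover the results on amplitudes that serve as the main tool in~\cite{HLP2}. They play no part in the proofs above. The estimate and the density argument are those of~\cite[\S6]{HLP2}. We shorten the rest by observing that composition and associativity are the same computation with two different actions.

The space $A^m$, $m\in\R$, consists of the smooth maps $a:\R^n\times\R^n\rightarrow\cA_\theta$ such that
\begin{equation*}
 q_j^{(m)}(a):=\max_{|\alpha|+|\beta|+|\gamma|\leq j}\ \sup_{s,\xi}\,(1+|s|+|\xi|)^{-m}\big\|\delta^\alpha\partial_s^\beta\partial_\xi^\gamma a(s,\xi)\big\|<\infty \qquad \text{for all $j\geq0$}.
\end{equation*}
For $a\in A^m$ we have
\begin{equation}\label{eq:density}
 \chi(\epsilon s)\chi(\epsilon\xi)a(s,\xi)\longrightarrow a(s,\xi) \qquad \text{in $A^{m+1}$ as $\epsilon\rightarrow0^+$},
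\end{equation}
because $\chi(\epsilon s)\chi(\epsilon\xi)-1$ and its derivatives are $\operatorname{O}(\epsilon(1+|s|+|\xi|))$. If $c$ has compact support, then integration by parts gives
\begin{equation}\label{eq:parts}
 J(c)=\iint e^{it\cdot\eta}(1+|t|^2)^{-L}(1-\nabla_\eta^2)^L\Big[(1+|\eta|^2)^{-L}(1-\nabla_t^2)^Lc\Big]dt\dbar\eta.
\end{equation}
When $2L>|m|+n+1$, the right-hand side converges absolutely for $c\in A^{m+1}$, and it defines a continuous map from $A^{m+1}$ to $\cA_\theta$. By~(\ref{eq:density}) the limit~(\ref{eq:J}) therefore exists for all $c\in A^m$ and is given by~(\ref{eq:parts}). It also follows that $J$ is the only extension of the ordinary integral that is continuous on every $A^m$. This is the characterization used in~\cite{HLP1, HLP2}.

For $a\in A^m$ and $b\in A^{m'}$, define
\begin{gather*}
 P_au=J\big[a(t,\eta)\alpha_{-t}(u)\big], \qquad a^\dagger(s,\xi)=\alpha_{-s}\big[a(-s,\xi)^*\big],\\
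 a\sharp b(s,\xi)=J\big[a(t,\xi+\eta)\alpha_{-t}[b(s-t,\xi)]\big].
\end{gather*}
By Leibniz's rule the maps $(a,u)\rightarrow P_au\in\cA_\theta$ and $a\rightarrow a^\dagger\in A^m$ are continuous.

\begin{proposition}[\cite{HLP2}]
Set $m_+=\max(m,0)$. The product $\sharp$ maps $A^m\times A^{m'}$ continuously to $A^{m_++m'}$. It is associative, we have $P_aP_b=P_{a\sharp b}$, and $P_{a^\dagger}$ is the formal adjoint of $P_a$.
\end{proposition}
\begin{proof}
Apply at most $j$ derivatives, in the variables $s,\xi,t,\eta$ or of the form $\delta_i$, to the integrand $a(t,\xi+\eta)\alpha_{-t}[b(s-t,\xi)]$. The result is a linear combination of expressions of the same form, with $a$ and $b$ replaced by derivatives of order $\leq j$. By Peetre's inequality on $\R^{2n}$ it is bounded by
\begin{equation*}
 C_j\,q_j^{(m)}(a)\,q_j^{(m')}(b)\,(1+|s|+|\xi|)^{m_++m'}(1+|t|+|\eta|)^{|m|+|m'|}.
\end{equation*}
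Differentiating under the integral sign in~(\ref{eq:parts}) then proves the continuity of $\sharp$.

By continuity and~(\ref{eq:density}), it suffices to check the three identities for compactly supported amplitudes. In that case $a\sharp b$ has compact support as well. Set
\begin{equation*}
 K_a(t)=\int e^{it\cdot\eta}a(t,\eta)\dbar\eta, \qquad (\tilde\alpha_tb)(s,\xi)=e^{it\cdot\xi}\alpha_t[b(s+t,\xi)].
\end{equation*}
The definitions give
\begin{gather*}
 P_au=\int K_a(t)\alpha_{-t}(u)dt, \qquad a\sharp b=\int K_a(t)\tilde\alpha_{-t}(b)dt,\\
 K_{a\sharp b}(s)=\int K_a(t)\alpha_{-t}[K_b(s-t)]dt.
\end{gather*}
Both $g=\alpha$ and $g=\tilde\alpha$ are actions of $\R^n$ such that $g_t(xv)=\alpha_t(x)g_t(v)$ for $x\in\cA_\theta$. Hence, in both cases,
\begin{align*}
 \int K_a(t)\,g_{-t}\Big(\int K_b(s)g_{-s}(v)ds\Big)dt&=\iint K_a(t)\alpha_{-t}[K_b(s)]g_{-s-t}(v)\,ds\,dt\\
 &=\int K_{a\sharp b}(s)g_{-s}(v)ds.
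\end{align*}
For $g=\alpha$ this says that $P_aP_b=P_{a\sharp b}$, and for $g=\tilde\alpha$ it says that $a\sharp(b\sharp v)=(a\sharp b)\sharp v$. Finally, the formal adjoint of $K_a(t)\alpha_{-t}$ is $\alpha_t[K_a(t)^*]\alpha_t=K_{a^\dagger}(-t)\alpha_t$. Integrating in $t$ gives $P_a^*=P_{a^\dagger}$.
\end{proof}

\end{document}
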